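\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Ma}{\mathcal M^\alpha}

\begin{document}

\title[Bounded flux and the rate of caloric approximation]{Parabolic Lipschitz truncation with bounded flux and the rate of caloric approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We truncate a function and its flux simultaneously, keeping zero boundary values. The time derivative of the truncation is the divergence of a bounded field which agrees with the original flux on the good set. As an application, a function that is $p$-caloric up to an error $\delta$ lies within $(\log\frac1\delta)^{-2p/|p-2|}$ of its $p$-caloric comparison function. For $1<p<2$ this exponent is optimal, so no H\"older rate is possible. If a common right-hand side is allowed, the rate is optimal up to a constant for every $p\ne2$.
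\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz truncation turns a Sobolev function into an admissible test function while altering it on a small set only. The method is due to Acerbi and Fusco \cite{AF}. Parabolic versions were given by Kinnunen and Lewis \cite{KL} and by Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW}, and later for solenoidal fields \cite{BDS} and double phase systems \cite{KKS}.

Diening, Schwarzacher, Stroffolini and Verde \cite{DSSV} obtained a parabolic truncation that keeps zero boundary values. They control its time derivative through a maximal operator $\mathcal N^\alpha$, which tests against one bump function at a time and serves as a substitute for a bound in $L^\infty(W^{-1,\infty})$. From this they derive a qualitative $p$-caloric approximation lemma. In this paper we prove the $L^\infty(W^{-1,\infty})$ bound itself, without changing the flux on the good set, and use it to make the approximation lemma quantitative.

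Let $J=(0,T)$ and $Q=J\times\Omega$, and put $d_\Omega(x)=\dist(x,\Omega^c)$. As in \cite{DSSV}, the bounded open set $\Omega\subset\R^m$, $m\ge2$, has a fat complement:
\[
|B_{2d_\Omega(x)}(x)|\le A_1|B_{2d_\Omega(x)}(x)\setminus\Omega|\qquad(x\in\Omega).
\]
Functions take values in $\R^n$. Unless stated otherwise, constants $c$ depend only on $m,n,A_1$ and $p$. We consider $w\in L^1(J;W^{1,1}_0(\Omega))$ and a finite matrix-valued measure $G$ on $[0,T)\times\Omega$ with
\begin{equation}\label{weak}
\int_Q w\cdot\partial_t\xi\,dz=\int\nabla\xi:dG\qquad\text{for all }\xi\in C_c^\infty([0,T)\times\Omega).
\end{equation}
Thus $\partial_tw=\Div G$ with zero initial values. We write $G^a$ for the density of the absolutely continuous part of $G$. Let $\Ma$ be the uncentred maximal operator over the cylinders $(t-\alpha r^2,t+\alpha r^2)\times B_r(x)$, all data being extended by zero. It is of weak type $(1,1)$, uniformly in $\alpha$.

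\begin{theorem}\label{thm:trunc}
Let $(w,G)$ satisfy \eqref{weak}, let $\lambda,\alpha>0$, and put
\[
\Oo=\{\Ma(\nabla w)>\lambda\}\cup\{\alpha\Ma(G)>\lambda\}.
\]
Then there is a pair $(w_\lambda,G_\lambda)$ which again satisfies \eqref{weak} and has the following properties.
\begin{enumerate}
\item[(a)] $w_\lambda=w$ and $G_\lambda=G^a$ almost everywhere in $Q\setminus\Oo$.
\item[(b)] $\|\nabla w_\lambda\|_\infty+\alpha\|G_\lambda\|_\infty\le c\lambda$.
\item[(c)] $w_\lambda$ vanishes on the parabolic boundary, and
\[
|w_\lambda(t,x)-w_\lambda(s,y)|\le c\lambda\max\{\alpha^{-1/2}|t-s|^{1/2},|x-y|\}.
\]
\item[(d)] For every $t\in J$, with $Q_t=(0,t)\times\Omega$,
\[
\frac12\int_\Omega|w_\lambda(t)|^2\,dx+\int_{Q_t\setminus\Oo}G^a:\nabla w\,dz\le c\,\frac{\lambda^2}{\alpha}\,|\Oo\cap Q|.
\]
\end{enumerate}
\end{theorem}

No growth function enters the theorem. The Orlicz stability estimate of \cite{DSSV} is immediate from (a) and (b), and (d) takes the place of their integration by parts formula. Schiffer's truncation of closed forms \cite{Schif} also preserves a divergence constraint. Applied to the space-time field $(w,-G)$, it would bound $w$ but not $\nabla w$.

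We turn to caloric approximation. For $1<p<\infty$, $p\neq2$, let
\[
A(\xi)=|\xi|^{p-2}\xi,\quad V(\xi)=|\xi|^{\frac{p-2}2}\xi,\quad
\kappa=\frac{2p}{|p-2|},\quad \omega(\delta)=\Big(\log\frac1\delta\Big)^{-\kappa}.
\]

\begin{theorem}\label{thm:cal}
Let $u\in L^p(J;W^{1,p}(\Omega))$ satisfy $\partial_tu=\Div G$ with $G\in L^{p'}(Q)$. Let $\Phi\ge\fint_Q|\nabla u|^p+|G|^{p'}dz$ and $0<\delta\le\frac12$. Suppose that
\begin{equation}\label{almost}
\Big|\fint_Q-u\cdot\partial_t\xi+A(\nabla u):\nabla\xi\,dz\Big|\le\delta\big(\Phi+\|\nabla\xi\|_\infty^p\big)
\end{equation}
for all $\xi\in C_c^\infty(Q)$. Let $h$ be the $p$-caloric function with $h=u$ on the parabolic boundary. Then there is a set $\Oo\subset Q$ with $|\Oo|\le c\delta^{1/4}|Q|$ such that
\begin{equation}\label{good}
\esssup_{t\in J}\fint_\Omega\frac{|u-h|^2}{T}\chi_{Q\setminus\Oo}\,dx+\fint_Q|V(\nabla u)-V(\nabla h)|^2\chi_{Q\setminus\Oo}\,dz\le c\,\omega(\delta)\Phi .
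\end{equation}
Moreover, for $\sigma,\theta\in(0,1)$ and $q\in[1,\infty)$, with $c$ depending also on $\sigma,\theta,q$,
\begin{equation}\label{rate}
\bigg(\fint_J\Big(\fint_\Omega\frac{|u-h|^{2\sigma}}{T^\sigma}dx\Big)^{\frac q\sigma}dt\bigg)^{\frac1q}
+\Big(\fint_Q|V(\nabla u)-V(\nabla h)|^{2\theta}dz\Big)^{\frac1\theta}\le c\,\omega(\delta)\Phi .
\end{equation}
\end{theorem}

This follows from Theorem~\ref{thm:comp} below, which compares two functions having almost the same right-hand side. One might expect a better proof to yield a power of $\delta$. That is not so.

\begin{theorem}\label{thm:sharp}
Let $m=2$, $n=1$, let $\Omega$ be a disc, and let $T>0$ and $\theta\in[\frac12,1)$. Denote by $\Delta$ the second term on the left of \eqref{rate}. For all sufficiently small $\delta$ the following hold.
\begin{enumerate}
\item[(a)] If $1<p<2$, there are $u$, $G$ and $\Phi>0$ as in Theorem~\ref{thm:cal} with
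\[
\Delta\ge\Big(\log\log\frac1\delta\Big)^{-c}\omega(\delta)\Phi .
\]
\item[(b)] For every $p\ne2$ there are $u$, $h$ and $\Phi>0$ as in Theorem~\ref{thm:comp} with $\Delta\ge c^{-1}\omega(\delta)\Phi$.
\end{enumerate}
\end{theorem}

The $p$-caloric approximation lemma was first proved, by compactness, by B\"ogelein, Duzaar and Mingione \cite{BDM}. The form with boundary values and gradient closeness is \cite[Theorem 1.2]{DSSV}, preceded in the elliptic case by \cite{DSV}. This is also the form used by Ok, Scilla and Stroffolini \cite{OSS}. These results state no rate. The proof in \cite{DSSV} selects one out of about $\log\frac1\delta$ dyadic levels, which gives at best $(\log\frac1\delta)^{-1}$, whereas $\kappa>2$ for every $p$.

Our use of many truncation levels follows Lewis \cite{Le}. The absorption behind the exponent $\kappa$ is in the spirit of the elliptic estimates of Greco, Iwaniec and Sbordone \cite{GIS}. The counterexamples of Colombo and Tione \cite{CT} and Schikorra \cite{Schik} concern a single solution and exponents well below $p$. Theorem~\ref{thm:sharp} concerns differences and applies for all $\theta$ close to $1$.

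Some questions remain open. We do not know whether $\kappa$ is optimal in Theorem~\ref{thm:cal} when $p>2$, since the functions $h$ in (b) have a nonzero right-hand side. We also do not determine the power of $\log\log\frac1\delta$ in (a), and we give rates for power growth only.

\section{Parabolic Lipschitz truncation}

We mollify the space-time field $(w,-G)$ at a scale comparable to the distance from the good set, and add terms that restore the equation. This amounts to averaging pull-backs of a closed form, a device that goes back to de Rham and is used with variable scale in \cite{CW}.

Rescaling $w$ and $t$, we may assume $\lambda=\alpha=1$. Treating each component separately, we may assume $n=1$. We write $Q_r(z)$ for the parabolic cylinder with centre $z$ and radius $r$, and $\dist$ for the parabolic distance.

\subsection{Extension}

Extend $w$ evenly across $t=T$, then oddly across $t=0$, and by zero outside $(-2T,2T)\times\Omega$. For a test function $\xi$ on $\R\times\Omega$ put
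\[
\hat\xi(t)=\xi(t)-\xi(2T-t)+\xi(-t)-\xi(t-2T).
\]
Extend $G$ by letting it act on $\xi$ as the original measure acts on $\hat\xi$. Since $\hat\xi(T)=0$, a cut-off in time shows that $\hat\xi$ is admissible in \eqref{weak}. Hence $\partial_tw=\Div G$ in $\R\times\Omega$, with $w$ odd and $G$ even in $t$.

Let $E$ be the union of the closed set $([0,T]\times\R^m)\setminus\Oo$ and its reflection in $t=0$. The reflections above move a point of $[0,T]$ no closer to any other point of $[0,T]$. Therefore the mean of $|\nabla w|+|G|$ over any cylinder centred in $E$ is at most $c$.

Let $d$ be a regularized distance to $E$. Thus $d$ is smooth off $E$, even in $t$, and
\begin{equation}\label{dist}
c^{-1}\dist(\cdot,E)\le d\le\tfrac1{12}\dist(\cdot,E),\qquad |\nabla d|+d|\nabla^2d|+d|\partial_td|\le c .
\end{equation}
One may symmetrize a small multiple of $\sum_jr_j\rho_j$, where $(\rho_j)$ is the partition of unity of a parabolic Whitney covering with radii $r_j$; see \cite[Lemma 3.1]{DRW} and \cite[Section 2.3]{DSSV}. Then
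\begin{equation}\label{means}
\fint_{Q_r(z)}|\nabla w|+\frac{|G|(Q_r(z))}{|Q_r(z)|}\le c\qquad\text{whenever }r\ge d(z),\ r>0.
\end{equation}

\subsection{Mollification at a variable scale}

Fix $\varphi\in C_c^\infty(Q_1(0))$ with integral one, even in each variable. For a kernel $\psi$ write
\[
\langle g\rangle_\psi(t,x,r)=\int\psi(s,y)\,g(t+r^2s,x+ry)\,ds\,dy,
\]
with the usual meaning if $g$ is a measure. Define the smooth functions
\begin{align*}
a&=\langle w\rangle_\varphi,& P_i&=\langle w\rangle_{y_i\varphi}+2r\langle G_i\rangle_{s\varphi},\\
H_i&=\langle G_i\rangle_\varphi,& S_{ij}&=\langle G_i\rangle_{y_j\varphi}-\langle G_j\rangle_{y_i\varphi}.
\end{align*}
Repeated indices are summed. Where $r<d_\Omega(x)$, the equation $\partial_tw=\Div G$ gives
\begin{equation}\label{ident}
\partial_ta=\Div H,\qquad\partial_ra=\Div P,\qquad\partial_rH_i=\partial_tP_i+\partial_jS_{ij}.
\end{equation}

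\begin{lemma}\label{lem:moll}
Let $\varrho\ge d$ be smooth, positive and even in $t$, with $|\nabla\varrho|+\varrho|\nabla^2\varrho|+\varrho|\partial_t\varrho|\le c$. Evaluating at $r=\varrho(z)$, set
\[
w^\varrho=a+P\cdot\nabla\varrho,\qquad G_i^\varrho=H_i+P_i\,\partial_t\varrho+S_{ij}\,\partial_j\varrho .
\]
Then $w^\varrho$ is odd in $t$. On $\{\varrho<d_\Omega\}$ we have
\[
\partial_tw^\varrho=\Div G^\varrho,\qquad|\nabla w^\varrho|+|G^\varrho|\le c.
\]
On $\{2\varrho\le d_\Omega\le3\varrho\}$ we have $|w^\varrho|\le c\varrho$.
\end{lemma}

\begin{proof}
Both $a$ and $P$ are odd in $t$, hence so is $w^\varrho$. By the chain rule and the antisymmetry of $S$,
\[
\partial_tw^\varrho-\Div G^\varrho=(\partial_ta-\Div H)+(\partial_ra-\Div P)\partial_t\varrho+(\partial_tP_i+\partial_jS_{ij}-\partial_rH_i)\partial_i\varrho .
\]
This vanishes by \eqref{ident}.

Since $y_i\varphi$ is odd in $y_i$, it equals $-\partial_{y_i}\psi_i$ for some $\psi_i\in C_c^\infty(Q_1(0))$. Thus, without summation,
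\[
P_i=r\big(\langle\partial_iw\rangle_{\psi_i}+2\langle G_i\rangle_{s\varphi}\big).
\]
For $r\ge d(z)$, estimate \eqref{means} therefore yields
\[
|\nabla a|+|H|+|S|+r^{-1}|P|+|\nabla P|+|\partial_rP|\le c .
\]
Also $|\partial_ra|\le c$ by \eqref{ident}. These bounds give $|\nabla w^\varrho|+|G^\varrho|\le c$.

If $2\varrho\le d_\Omega\le3\varrho$, then $w(t,\cdot)$ vanishes on a fixed fraction of $B_{6\varrho}(x)$. Poincar\'e's inequality in space and \eqref{means} give $|a|\le c\varrho$.
\end{proof}

\subsection{Boundary values and Lipschitz property}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
Choose a smooth nondecreasing $\mu$ with $\mu(r)\ge r$, $\mu=1$ on $[0,\frac12]$ and $\mu(r)=r$ for $r\ge2$. Lemma~\ref{lem:moll} applies to $\varrho=\varrho_\epsilon=\epsilon\mu(d/\epsilon)$, uniformly in $\epsilon$. Let $\eta_\epsilon=\chi(d_\Omega/\varrho_\epsilon)$, where $\chi$ is smooth, $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Put
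\[
w_\epsilon=\eta_\epsilon w^{\varrho_\epsilon},\qquad G_\epsilon=\eta_\epsilon G^{\varrho_\epsilon},\qquad f_\epsilon=w^{\varrho_\epsilon}\partial_t\eta_\epsilon-G^{\varrho_\epsilon}\cdot\nabla\eta_\epsilon .
\]
Then $w_\epsilon$ is odd in $t$ and vanishes near $\R\times\Omega^c$. Moreover
\[
|\nabla w_\epsilon|+|G_\epsilon|\le c,\qquad\partial_tw_\epsilon=\Div G_\epsilon+f_\epsilon .
\]

Let $\epsilon\to0$. Off $E$ these functions are locally independent of small $\epsilon$. On $E\cap(\R\times\Omega)$ the functions $w_\epsilon,G_\epsilon$ are eventually ordinary mollifications at scale $\epsilon$, so they converge almost everywhere to $w,G^a$. On compact subsets of $\R\times\Omega$ the function $f_\epsilon$ is also independent of small $\epsilon$. The limits $w_\lambda,\tilde G,f$ thus satisfy
\[
\partial_tw_\lambda=\Div\tilde G+f\quad\text{in }\R\times\Omega,\qquad|f|\le c\,d^{-1}\chi_Z,\quad Z=\{2d\le d_\Omega\le3d\}.
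\]
The function $w_\lambda$ is $c$-Lipschitz in $x$ and vanishes outside $\R\times\Omega$, and $|\tilde G|\le c$.

It remains to write $f$ as the divergence of a bounded field that vanishes on $E$. Let $\xi\in C_c^\infty(\R\times\Omega)$ and $(t,x)\in Z$. The fat complement property and \cite[Lemma 7.16]{GT} give
\[
|\xi(t,x)|\le c\int_{|y-x|\le6d(t,x)}\frac{|\nabla\xi(t,y)|}{|x-y|^{m-1}}\,dy .
\]
By \eqref{dist}, every $y$ in this integral satisfies $(t,y)\notin E$ and $d(t,y)\sim d(t,x)$. Fubini's theorem gives
\[
\int|f\xi|\,dz\le c\int_{(\R\times\Omega)\setminus E}|\nabla\xi|\,dz .
\]
By the Hahn--Banach theorem, $f=\Div F$ with $|F|\le c$ and $F=0$ on $E$. With $G_\lambda=\tilde G+F$ we have $\partial_tw_\lambda=\Div G_\lambda$ in $\R\times\Omega$, together with (a) and (b).

For (c), let $r=|t-s|^{1/2}$. If $d_\Omega(x)\le r$, then $|w_\lambda(t,x)|+|w_\lambda(s,x)|\le cr$. Otherwise mollify in $x$ at scale $r$. This changes $w_\lambda$ by at most $cr$, and the mollified function has time derivative at most $c/r$. So $w_\lambda$ has a representative with the stated continuity. It is odd in $t$, hence vanishes at $t=0$, and \eqref{weak} follows.

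Finally, $w_\lambda\in L^2(J;W^{1,2}_0)$ and $\partial_tw_\lambda\in L^2(J;W^{-1,2})$. Consequently
\[
\frac12\int_\Omega|w_\lambda(t)|^2dx+\int_{Q_t}G_\lambda:\nabla w_\lambda\,dz=0 .
\]
The last integrand equals $G^a:\nabla w$ almost everywhere off $\Oo$, and it is bounded by $c$ on $\Oo$. This is (d).
\end{proof}

\section{The $p$-caloric approximation}

For two functions $u,h$ we write
\[
w=u-h,\qquad D=A(\nabla u)-A(\nabla h),\qquad e=|V(\nabla u)-V(\nabla h)|^2 .
\]
We use the standard relations
\begin{equation}\label{AV}
e\sim D:\nabla w\sim(|\nabla u|+|\nabla h|)^{p-2}|\nabla w|^2,\qquad|D|\sim(|\nabla u|+|\nabla h|)^{p-2}|\nabla w| .
\end{equation}
The next theorem requires no separate assumption on $\partial_tu$ or $\partial_th$.

\begin{theorem}\label{thm:comp}
Let $p\ne2$ and $u,h\in L^p(J;W^{1,p}(\Omega))$ with $w\in L^p(J;W^{1,p}_0(\Omega))$. Let $\Phi\ge\fint_Q|\nabla u|^p+|\nabla h|^p\,dz$ and $0<\delta\le\frac12$. Suppose that
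\begin{equation}\label{res}
\Big|\fint_Q-w\cdot\partial_t\xi+D:\nabla\xi\,dz\Big|\le\delta\,\Phi^{1/p'}\|\nabla\xi\|_\infty
\end{equation}
for all $\xi\in C_c^\infty([0,T)\times\Omega)$. Then \eqref{good} holds for some $\Oo\subset Q$ with $|\Oo|\le c\delta^{1/4}|Q|$. Moreover $(\fint_Qe^\theta dz)^{1/\theta}\le c(\theta)\,\omega(\delta)\Phi$ for every $\theta\in(0,1)$.
\end{theorem}

Dividing $u,h$ by $\Phi^{1/p}$ and multiplying time by $\Phi^{(p-2)/p}$, we may assume $\Phi=1$. By \eqref{res} and the Hahn--Banach theorem there is a measure $F$, of mass at most $\delta|Q|$, such that $(w,D-F)$ satisfies \eqref{weak}. It is this flux that we truncate.

Put $\beta=1/\kappa=|\frac1p-\frac12|$, $\gamma=\max\{\frac1p,\frac1{p'}\}$ and $b=(|\nabla u|+|\nabla h|)^p$. For $\tau\in(0,1]$ and $\Lambda\ge1$ let $f=e+\tau b$ and
\[
H(\tau,\Lambda)=\fint_Q\min\{f,\Lambda^{1-\gamma}f^\gamma\}\,dz,\qquad R(\tau,\Lambda)=\fint_Q\chi_{\{f>\Lambda\}}\Lambda^{1-\gamma}f^\gamma\,dz .
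\]
The function $H$ is nondecreasing in both variables and locally Lipschitz in $\Lambda$, and
\begin{equation}\label{deriv}
\Lambda\,\partial_\Lambda H=(1-\gamma)R\qquad\text{for almost every }\Lambda .
\end{equation}
Denote the left side of \eqref{good} by $\mathcal E(\Oo)$.

\begin{lemma}\label{lem:level}
For all $\tau\in(0,1]$ and $\Lambda\ge1$ there is a set $\Oo\subset Q$ with
\[
\mathcal E(\Oo)+\Lambda\frac{|\Oo|}{|Q|}+H(\tau,\Lambda)\le c_1\big(\tau+\tau^{-\beta}R(\tau,\Lambda)+\tau^{-\beta}\Lambda\delta\big).
\]
\end{lemma}

\begin{proof}
By \eqref{AV} we have $e\le cb$ and
\[
|\nabla w|\sim e^{\frac12}b^{\frac1p-\frac12},\qquad|D|\sim e^{\frac12}b^{\frac1{p'}-\frac12}.
\]
One of the two exponents of $b$ is $-\beta$, and there we use $b\ge e/c$. The other is $\beta$, and there we use $b\le f/\tau$. Hence
\[
|\nabla w|\le L_1f^{1/p},\qquad|D|\le L_2f^{1/p'},\qquad L_1,L_2\ge1,\quad L_1L_2\le c\tau^{-\beta}.
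\]
Apply Theorem~\ref{thm:trunc} with $\lambda=2L_1\Lambda^{1/p}$ and $\lambda/\alpha=3L_2\Lambda^{1/p'}$, and intersect the bad set with $Q$. Splitting $f$ at height $\Lambda$ and using the weak type estimate, we get
\[
\frac{|\Oo|}{|Q|}\le c\,\frac R\Lambda+c\,\frac{\alpha\delta}\lambda,
\qquad\text{and so}\qquad
\Lambda\frac{|\Oo|}{|Q|}\le\frac{\lambda^2}\alpha\frac{|\Oo|}{|Q|}\le c\big(\tau^{-\beta}R+\lambda\delta\big).
\]
Off $\Oo$ we have $|\nabla w|\le\lambda$ almost everywhere, and therefore
\[
(D-F^a):\nabla w\ge e/c-\lambda|F^a| .
\]
Theorem~\ref{thm:trunc}(d) now gives $\mathcal E(\Oo)\le c(\tau^{-\beta}R+\lambda\delta)$. Finally, $\lambda\le c\tau^{-\beta}\Lambda$ and
\[
H\le\fint_Qe\,\chi_{Q\setminus\Oo}\,dz+\tau\fint_Qb\,dz+\Lambda\frac{|\Oo|}{|Q|}+R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
If $\delta$ is bounded below, take $\Oo=Q$. So let $\delta$ be small. Fix $c_2\ge3c_1$ with $\fint_Q(e+b)\,dz\le c_2$, and put $L=2c_2/(1-\gamma)$. Define
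\[
\tau_j=2^{-j},\qquad\Lambda_0=\delta^{-1/2},\qquad\Lambda_j=\Lambda_{j-1}\exp(-L\tau_j^{-\beta}).
\]
Let $j_*$ be the last index with $\Lambda_{j_*}\ge\delta^{-1/4}$. The numbers $\tau_j^{-\beta}$ grow geometrically, so $\tau_{j_*}^{-\beta}\sim\log\frac1\delta$, that is, $\tau_{j_*}\sim\omega(\delta)$. In particular, for small $\delta$ we have $j_*\ge1$ and $\tau_j^{-\beta}\delta^{1/2}\le\tau_j$ for all $j\le j_*$.

We claim that $H(\tau_j,\Lambda_j)\le c_2\tau_j$ for $j\le j_*$. This is clear for $j=0$. If it holds for $j-1$, then $H(\tau_j,\Lambda_{j-1})\le2c_2\tau_j$. Integrating \eqref{deriv} against $d\Lambda/\Lambda$, we find $\Lambda\in[\Lambda_j,\Lambda_{j-1}]$ with
\[
(1-\gamma)L\tau_j^{-\beta}R(\tau_j,\Lambda)\le2c_2\tau_j,\qquad\text{that is,}\qquad\tau_j^{-\beta}R(\tau_j,\Lambda)\le\tau_j .
\]
For this $\Lambda$ the right side in Lemma~\ref{lem:level} is at most $3c_1\tau_j$. Since $H(\tau_j,\Lambda_j)\le H(\tau_j,\Lambda)$, the claim follows.

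In the last step, Lemma~\ref{lem:level} also provides a set $\Oo$ with $\mathcal E(\Oo)\le c\,\omega(\delta)$ and $|\Oo|\le c|Q|/\Lambda\le c\delta^{1/4}|Q|$. By H\"older's inequality,
\[
\Big(\fint_Qe^\theta\chi_\Oo\,dz\Big)^{1/\theta}\le c\,\delta^{\frac{1-\theta}{4\theta}}\le c\,\omega(\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Monotone operator theory gives a unique $w$ in $L^p(J;W^{1,p}_0)\cap C(\bar J;L^2)$ with
\[
\partial_tw=\Div\big(G-A(\nabla u-\nabla w)\big),\qquad w(0)=0.
\]
The comparison function is $h=u-w$. Testing with $w$ yields
\begin{equation}\label{energy}
\sup_{t\in J}\fint_\Omega\frac{|w|^2}T\,dx+\fint_Q|\nabla h|^p\,dz\le c\Phi .
\end{equation}
Normalizing $\|\nabla\xi\|_\infty=\Phi^{1/p}$ in \eqref{almost}, we obtain \eqref{res} for $\xi\in C_c^\infty(Q)$, with $\Phi$ replaced by $c\Phi$. A cut-off in time does not increase $\|\nabla\xi\|_\infty$, and $w(0)=0$. So \eqref{res} extends to all required $\xi$.

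Theorem~\ref{thm:comp} gives \eqref{good} and the gradient part of \eqref{rate}. Let $o(t)$ be the fraction of $\{t\}\times\Omega$ covered by $\Oo$. By \eqref{good}, \eqref{energy} and H\"older's inequality,
\[
\Big(\fint_\Omega\frac{|w(t)|^{2\sigma}}{T^\sigma}dx\Big)^{1/\sigma}\le c\big(\omega(\delta)+o(t)^{\frac{1-\sigma}\sigma}\big)\Phi .
\]
Since $0\le o\le1$ and $\fint_Jo\,dt\le c\delta^{1/4}$, the remaining part of \eqref{rate} follows.
\end{proof}

\section{Optimality of the rate}

The examples are built from stationary ones. For $p<2$ the linearized equation has conductivity about $|\nabla h|^{p-2}$, so a boundary layer in which $\nabla h$ is large acts as an insulator. We insulate the whole boundary except a small neighbourhood of a Cantor set of dimension $2-p$. A change of the boundary values there is then felt in the interior with only a logarithmic loss. Oscillating $p$-harmonic functions that decay away from the boundary were used, for another purpose, by Wolff \cite{Wo}.

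In this section $q=\min\{p,p'\}$, so that $\kappa=2q/(2-q)$. The integer $N$ is large, and constants depend only on $p$.

\subsection{The Cantor set}

Let $\D$ be the unit disc and $y(x)=1-|x|$. Put $r_j=2^{-j/(2-q)}$ and $E_0=\{e^{i\phi}:|\phi|\le\frac12\}$. We obtain $E_{j+1}$ from $E_j$ by keeping the two end subarcs of length $r_{j+1}$ of each arc. On $\overline\D$ define
\[
\rho=\dist(\cdot,E_{2N})+r_{2N},\qquad\varpi=\min\{b_0\rho^{-2},\,\rho^{-1},\,r_N^{-1}\},\qquad b_0=N^{-\frac1{2-q}},
\]
with the Euclidean distance. Then $y\le\rho\le3$ and $|\nabla\log\varpi|\le2/\rho$.

Let $\mathfrak m$ be normalized arc length on $E_{2N}$. Since $E_j$ consists of $2^j=r_j^{q-2}$ arcs, we have
\begin{equation}\label{geom}
|\{\rho\le r\}|\le cr^q,\qquad\int_\D\rho^{-q}dx\le cN,\qquad\mathfrak m(B_r(x))\le cr(r+r_{2N})^{1-q}.
\end{equation}
The gaps have a fixed relative size, because $r_{j+1}/r_j<\frac12$. Hence
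\begin{equation}\label{porous}
\text{for each $x\in\D$ there is $a\in\partial\D$ with $|a-x|\le2y(x)$ and $\rho(a)\ge y(x)/c$.}
\end{equation}

Let $1\le k\le(\log N)^c$. We call a function $b\ge0$ on $\D$ \emph{$k$-admissible} if, almost everywhere,
\begin{equation}\label{adm}
b\le c\varpi,\qquad b\ge\varpi/c\ \text{ where }y<\rho/k,\qquad b\le N^{-\kappa-3}\varpi\ \text{ where }y\ge\rho/12 .
\end{equation}
In particular $\int_\D b^q\,dx\le cN$.

\subsection{$p$-harmonic functions with insulating layers}

\begin{lemma}\label{lem:walls}
If $1<p<2$, there is a Lipschitz $p$-harmonic function $h$ on $\D$ such that $|\nabla h|$ is $k$-admissible for some $k\le(\log N)^c$.
\end{lemma}

\begin{proof}
We use the first order system for the modulus and the argument of $\nabla h$ (cf.\ \cite{BI}). We prescribe the boundary values of the modulus and the critical points.

\emph{Step 1: a linear problem.} For a measurable $\nu:\D\to\R^2$ with $|\nu|\le1$ let
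\[
B=I+(p-2)\,\nu\otimes\nu,\qquad\mathcal L=-\Div(B\nabla\,\cdot\,).
\]
The eigenvalues of $B$ lie in $[p-1,1]$. The following classical estimates are therefore uniform in $\nu$. In (i) and (ii), $\mathcal Lg=\Div H$.
\begin{enumerate}
\item[(i)] If $g\ge0$ in $B_{2r}\subset\D$, then $\sup_{B_r}g\le c(\inf_{B_r}g+r\|H\|_\infty)$; see \cite[Theorems 8.17, 8.18]{GT}.
\item[(ii)] If $g=0$ on $\partial\D\cap B_r(a)$, $a\in\partial\D$, then $|g(x)|\le c(|x-a|/r)^{\gamma_0}(\|g\|_\infty+r\|H\|_\infty)$ on $\D\cap B_r(a)$. Here $\gamma_0>0$ and the norms are taken over this set; see \cite[Theorem 8.27]{GT}.
\item[(iii)] The Green function satisfies $\mathcal G(x,x')\sim1$ when $x,x'$ have hyperbolic distance one; see \cite{LSW}. (A M\"obius map moves the pole to the origin and preserves the ellipticity bounds.)
\end{enumerate}

Let $g$ solve $\mathcal L(g+\log\varpi)=0$ with $g=0$ on $\partial\D$. Then $g\in C(\overline\D)$ and $\mathcal Lg=\Div H$ with $|H|\le2/\rho\le2/y$. Put $\Sigma=\max|g|$. By (ii), applied with $r=\rho(x)/2$, there is $\epsilon=\epsilon(p)>0$ such that
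\[
|g|\le(\Sigma+1)/2\qquad\text{on }\{y\le\epsilon\rho\}.
\]
By \eqref{porous}, every point of $\D$ is at bounded hyperbolic distance from this set. Apply (i) to $\Sigma-g$ or $\Sigma+g$, along a chain of discs starting where $|g|=\Sigma$. This gives $(\Sigma-1)/2\le c$. Thus $|g|\le c$.

Let $\{x_j\}$ be a maximal $1$-separated subset, in the hyperbolic metric, of the compact set $\{y\ge\rho/12\}$. Let $U_j$ be the hyperbolic unit disc about $x_j$, and put $\Gamma=\sum_j\mathcal G(\cdot,x_j)$. By (iii) and the maximum principle,
\begin{equation}\label{Glow}
\Gamma\ge1/c\qquad\text{on }\{y\ge\rho/12\}.
\end{equation}

For an upper bound, choose $a_j$ for $x_j$ by \eqref{porous}, and let $I_j=\partial\D\cap B_{\rho(a_j)/2}(a_j)$. For $a\in I_j$ we have $\rho(a)\sim y(x_j)$ and $|a-x_j|\le c\rho(a)$. Since the $x_j$ are separated, the arcs $I_j$ have bounded overlap.

Let $\omega_j$ solve $\mathcal L\omega_j=0$ with continuous boundary values between $0$ and $\chi_{I_j}$, equal to $1$ on the middle half of $I_j$. Then $\sum_j\omega_j\le c$. By (ii) and (i), $\omega_j\ge1/c$ on $\overline{U_j}$. So (iii) and the maximum principle give $\mathcal G(\cdot,x_j)\le c\,\omega_j$ outside $U_j$. Thus $\Gamma\le c$ outside $\bigcup_jU_j$. This union lies in $\{y\ge\rho/c\}$, so (ii) yields
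\begin{equation}\label{Gup}
\Gamma\le c(y/\rho)^{\gamma_0}\qquad\text{on }\{y\le\rho/c'\}
\end{equation}
for a suitable constant $c'$.

For an integer $M$ set $\ell=\log\varpi+g-2\pi M\Gamma$. Take $M$ to be a large multiple of $\log N$, rounded up, and $k=c'M^{1/\gamma_0}$. By \eqref{Glow}, \eqref{Gup} and $|g|\le c$, the function $\exp(\ell)$ is $k$-admissible for every $\nu$.

\emph{Step 2: a fixed point.} We have $\Div(B\nabla\ell)=2\pi M\sum_j\delta_{x_j}$. Let $\perp$ denote rotation by $\pi/2$. On $\D'=\D\setminus\{x_j\}$ the equation
\begin{equation}\label{conj}
\nabla\vartheta=-(B\nabla\ell)^\perp
\end{equation}
defines $\vartheta$ modulo $2\pi$, once we require one branch to have mean zero on a fixed small disc in $\D'$. Put $\mathcal S(\nu)=(\cos\vartheta,\sin\vartheta)$. Then $\mathcal S$ maps the closed convex set $\{\nu\in L^2(\D):|\nu|\le1\}$ into itself.

By (i), (iii) and Caccioppoli's inequality, $\ell$ is bounded in $W^{1,2}_{\rm loc}(\D')$ uniformly in $\nu$. The same is then true of $\mathcal S(\nu)$. So the range of $\mathcal S$ is relatively compact in $L^2(\D)$.

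To see that $\mathcal S$ is continuous, let $\nu_i\to\nu$ in $L^2$. The solutions of a fixed Dirichlet problem for $\mathcal L_i$ converge in $W^{1,2}$ to the solution for $\mathcal L$. For smooth data they converge locally uniformly, by the uniform H\"older estimates. Since $\int\mathcal G_i(x,x_j)\phi(x)\,dx=(\mathcal L_i^{-1}\phi)(x_j)$, the Green functions converge as distributions. Hence $\ell_i\rightharpoonup\ell$ in $W^{1,2}_{\rm loc}(\D')$, and $B_i\nabla\ell_i\rightharpoonup B\nabla\ell$ locally. It follows that $\mathcal S(\nu_i)\to\mathcal S(\nu)$ in $L^2$.

Schauder's theorem gives $\nu=(\cos\vartheta,\sin\vartheta)$ satisfying \eqref{conj}. In the frame $\nu,\nu^\perp$ this equation reads
\[
\partial_\nu\vartheta=\partial_{\nu^\perp}\ell,\qquad\partial_{\nu^\perp}\vartheta=-(p-1)\partial_\nu\ell .
\]
For $X=\exp(\ell)\nu$ we obtain, in $\D'$,
\[
\curl X=|X|(\partial_\nu\vartheta-\partial_{\nu^\perp}\ell)=0,\qquad\Div A(X)=|X|^{p-1}\big((p-1)\partial_\nu\ell+\partial_{\nu^\perp}\vartheta\big)=0 .
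\]
Since $X$ is bounded, both equations extend across the finitely many points $x_j$. Thus $X=\nabla h$ with $h$ $p$-harmonic.
\end{proof}

When $h$ need not be $p$-harmonic, a constant $k$ suffices. For any $p\ne2$ let
\begin{equation}\label{explicit}
h=\varpi^{q/p}\,(\rho/13-y)_+ .
\end{equation}
On $\{y<\rho/13\}$ we have $|\nabla h+\varpi^{q/p}\nabla y|\le\frac3{13}\varpi^{q/p}$, and elsewhere $h=0$. So $|\nabla h|^{p/q}$ is $13$-admissible.

\subsection{Propagation to the interior}

Let $b$ be $k$-admissible. Define
\[
\psi=\min\{1,(3-\rho/r_N)_+\},\qquad\zeta=\max\{\psi,\min\{1,ky/\rho\}\}.
\]
Then $\zeta=\psi$ on $\partial\D$ and $|\nabla\zeta|\le ck/\rho$. Moreover $\nabla\zeta=0$ almost everywhere outside $\{y<\rho/k,\ \rho>2r_N\}$. On that set $b\ge c^{-1}\min\{b_0\rho^{-2},\rho^{-1}\}$. Since $b_0^{q-2}=N$ and $2q-2<q$, \eqref{geom} gives
\begin{equation}\label{leak}
\int_{\{\nabla\zeta\ne0\}}b^{q-2}|\nabla\zeta|^2dx\le ck^2\int_\D\big(\rho^{-q}+N\rho^{2-2q}\big)dx\le ck^2N .
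\end{equation}

For a small constant $c_0>0$, fixed in the next lemma, put
\begin{equation}\label{s}
s=\big(c_0^qk^{-2}N^{-q}\big)^{\frac1{2-q}},\qquad\text{so that}\quad(sk)^{2/q}N=c_0s,\quad s^2\sim k^{-\frac4{2-q}}N^{-\kappa}.
\end{equation}
Let $\mathcal A=\{\frac14<|x|<1\}$ and $K=\{x\in\mathcal A:x\cdot(1,0)<\frac34\}$.

\begin{lemma}\label{lem:chain}
Let $v\in W^{1,q}(\mathcal A)$ have trace $s\psi$ on $\partial\D$. Let $e\ge0$ satisfy
\[
|\nabla v|\le c_3\big(e^{1/q}+b^{1-q/2}e^{1/2}\big),\qquad\int_{\mathcal A}e\,dx\le c_3s^2k^2N .
\]
If $c_0$ is small in terms of $p$ and $c_3$, and $N$ is large, then $\int_Ke^{1/2}dx\ge s\sqrt N/c$.
\end{lemma}

\begin{proof}
Let $S$ be the disc with centre $(\frac12,0)$ and radius $\frac18$, and let $v_S$ be the mean of $v$ over $S$. For $a\in E_{2N}$ let $C_a$ be the interior of the convex hull of $a$ and $S$. Then $C_a\subset\mathcal A$, and $y(x)\le|x-a|\le6y(x)$ on $C_a$. Hence
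\[
C_a\subset\mathcal T:=\{x\in\mathcal A:\rho\le6y+r_{2N}\}.
\]
For smooth $v$, integration along segments from $a$ to $S$ gives
\[
|v(a)-v_S|\le c\int_{C_a}\frac{|\nabla v(x)|}{|x-a|}\,dx.
\]
Integrate in $\mathfrak m$ and use \eqref{geom}. By density, and since $\psi=1$ on $E_{2N}$, our function $v$ satisfies
\[
|s-v_S|\le c\int_{\mathcal T}|\nabla v|\,\rho^{1-q}dx .
\]

At each point of $\mathcal T$, either $y\ge\rho/12$ or $\rho\le2r_{2N}=2r_N^2$. In both cases \eqref{adm} gives $b\le N^{-\kappa-3}/\rho$ for large $N$. Young's inequality gives $|\nabla v|\le c(e^{1/q}+b)$. Therefore, by H\"older's inequality, \eqref{geom} and \eqref{s},
\[
|s-v_S|\le c(s^2k^2N)^{1/q}N^{1/q'}+cN^{-\kappa-2}=cc_0s+cN^{-\kappa-2}\le s/2 .
\]

On $K$ we have $\rho\ge\frac18$. So $b\le cb_0$ there, and $v$ vanishes on $\partial K\cap\partial\D$. Since $S\subset K$ and $b_0^{1-q/2}=N^{-1/2}$, Poincar\'e's inequality gives
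\[
\frac s2\le c\int_K|\nabla v|\,dx\le cc_0s+cN^{-1/2}\int_Ke^{1/2}dx.
\]
For small $c_0$ the first term on the right can be absorbed.
\end{proof}

\subsection{The examples}

\begin{lemma}\label{lem:stat}
On a disc $\Omega$ there are $u,h\in W^{1,p}(\Omega)$ with $u-h\in W_0^{1,p}(\Omega)$, and a field $F$ with $\Div(A(\nabla u)-A(\nabla h))=\Div F$, such that
\begin{gather*}
\int_\Omega|F|\,dx\le c\exp(-N/c),\qquad\int_\Omega|\nabla u|^p+|\nabla h|^p\,dx\le cN,\\
\int_\Omega|V(\nabla u)-V(\nabla h)|\,dx\ge s\sqrt N/c .
\end{gather*}
Here $s$ is given by \eqref{s} with $k=13$. If $p<2$, one may instead take $h$ $p$-harmonic and $k\le(\log N)^c$.
\end{lemma}

\begin{proof}
\emph{Case $p<2$.} Here $q=p$. Let $\Omega=\D$, take $h$ from \eqref{explicit} or from Lemma~\ref{lem:walls}, and put $b=|\nabla h|$. Let $v\in s\psi+W^{1,p}_0(\D)$ solve
\[
\Div D=0,\qquad D=A(\nabla h+\nabla v)-A(\nabla h).
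\]
Put $e=|V(\nabla h+\nabla v)-V(\nabla h)|^2$. By \eqref{AV},
\[
|D|\le c\,b^{\frac{q-2}2}e^{\frac12},\qquad|\nabla v|\le c\big(e^{\frac1q}+b^{1-\frac q2}e^{\frac12}\big).
\]
Testing with $v-s\zeta$ gives $\int e\le cs\int D\cdot\nabla\zeta$. By the Cauchy--Schwarz inequality and \eqref{leak}, $\int e\le cs^2k^2N$. So Lemma~\ref{lem:chain} applies.

Set $u=h+v-s\psi$ and $F=A(\nabla u)-A(\nabla h+\nabla v)$. Since $\psi=0$ on $K$, Lemma~\ref{lem:chain} gives the lower bound. By \eqref{geom},
\[
\int|F|\le c\int|\nabla\psi|^{p-1}\le cr_N,\qquad\int|\nabla u|^p\le c\int\big(e+b^p+|\nabla\psi|^p\big)\le cN .
\]

\emph{Case $p>2$.} Here $q=p'$, and we apply Lemma~\ref{lem:chain} to a stream function. Let $\Omega=2\D$ and $x^*=(2-|x|)x/|x|$. The map $x\mapsto x^*$ is bi-Lipschitz on $\mathcal A$. Take $h$ from \eqref{explicit}, which vanishes for $y\ge\frac14$, and extend it by $h(x^*)=h(x)$. Put $b=|\nabla h|^{p-1}$, so that $b(x^*)\sim b(x)$ on $\mathcal A$.

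Let $F=s\chi_\D(\nabla\psi)^\perp$. Then $\int|F|\le cr_N^{q-1}$. Let $u=h+w$, where $w\in W^{1,p}_0(\Omega)$ solves $\Div(D-F)=0$, with $D$ and $e$ as in \eqref{AV}. Now
\[
|\nabla w|\le c\,b^{\frac{q-2}2}e^{\frac12},\qquad|\nabla w|^p\le ce,\qquad|D|\le c\big(e^{\frac1q}+b^{1-\frac q2}e^{\frac12}\big).
\]
Put $D_0=s\chi_\D(\nabla\zeta)^\perp$. The field $D_0-F$ is divergence free in $\Omega$, because $\zeta=\psi$ on $\partial\D$. Hence
\[
\int e\le c\int D\cdot\nabla w=c\int D_0\cdot\nabla w,
\]
and \eqref{leak} gives $\int e\le cs^2k^2N$. The energy bound follows.

Write $D-F=(\nabla\phi)^\perp$ with $\phi\in W^{1,q}(\Omega)$. On $\mathcal A$ define
\[
v(x)=\phi(x)+s\psi(x)-\phi(x^*).
\]
This function has trace $s\psi$ on $\partial\D$, and $|\nabla v(x)|\le|D(x)|+c|D(x^*)|$. Lemma~\ref{lem:chain}, applied with $e(x)+e(x^*)$, gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
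By scaling, the radius of the disc is irrelevant. Take $u,h$ from Lemma~\ref{lem:stat}, with $h$ $p$-harmonic in case (a). For $L>0$ let $h_L$ solve
\[
\partial_th_L-\Div A(\nabla h_L)=-\Div A(L\nabla h)\quad\text{in }Q,
\]
with $h_L=Lu$ on the parabolic boundary. Since $m=2$, we have $u-h\in L^2(\Omega)$. Testing with $h_L-Lh$ gives
\[
\int_Q|V(\nabla h_L)-V(L\nabla h)|^2dz\le cL^2\|u-h\|_2^2 .
\]
The right side is $o(L^p)$ as $L\to0$ if $p<2$, and as $L\to\infty$ if $p>2$. For a suitable $L$ we therefore have
\[
\fint_Q|L\nabla u|^p+|\nabla h_L|^p\,dz\le\Phi:=cNL^p,\qquad
\Big(\fint_Q|V(L\nabla u)-V(\nabla h_L)|\,dz\Big)^2\ge s^2\Phi/c .
\]

For the pair $(Lu,h_L)$, the left side of \eqref{res} equals $L^{p-1}|\fint_QF\cdot\nabla\xi\,dz|$. So \eqref{res} holds if $N$ is a large multiple of $\log\frac1\delta$, rounded up. Then $s^2\sim k^{-4/(2-q)}\omega(\delta)$ by \eqref{s}. Jensen's inequality gives $\Delta\ge s^2\Phi/c$ for every $\theta\ge\frac12$. With $k=13$ this proves (b).

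In case (a), $h_L$ is the $p$-caloric comparison function of $Lu$, and $k\le(\log N)^c$. Young's inequality turns \eqref{res} into \eqref{almost}. As $Lu$ does not depend on time, we may take for $G$ the constant vector with $\fint_Q|L\nabla u|^p+|G|^{p'}dz=\Phi$. This proves (a).
\end{proof}

\begin{remark}
The lower bounds persist for $m\ge3$ in the class of convex domains, where $A_1$ depends only on $m$. On $\Omega\times(-R,R)^{m-2}$ use $h(x')$ and $h(x')+\chi(x'')(u-h)(x')$. Here $\chi$ is a $1$-Lipschitz cut-off that equals $1$ outside a boundary strip of width one. For fixed $N$, the normalized integrals in Lemma~\ref{lem:stat} change by $O(1/R)$, and we take $R$ large.
\end{remark}

\end{document}
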